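\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Smk}{\operatorname{Sm}_k}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\cl}[1]{\langle #1\rangle}

\title{A Short Proof of Descent for Algebraic Cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the descent sequence for envelopes in algebraic cobordism, a theorem of Gonz\'alez and Karu. The proof uses the definition of the cobordism groups, principalization of ideals and Bertini's theorem. It needs neither weak factorization nor double point relations.
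\end{abstract}
\maketitle

\section{Introduction}

All schemes are separated and of finite type over a field $k$ of characteristic zero, and a variety is an integral scheme. An \emph{envelope} of $X$ is a proper morphism $\pi:\tilde X\to X$ such that each subvariety of $X$ is the birational image of a subvariety of $\tilde X$.

The Chow groups of $X$ and its Grothendieck group of coherent sheaves can be recovered from any projective envelope, by a theorem of Gillet \cite{Gillet}. Gonz\'alez and Karu \cite{GK} extended this to the algebraic cobordism $\Omega_*$ of Levine and Morel \cite{LM}. Writing $p_1,p_2$ for the projections of $\tilde X\times_X\tilde X$, their result is the following.

\begin{theorem}\label{thm-main}
For every scheme $X$ and every projective envelope $\pi:\tilde X\to X$, there is an exact sequence
\[
\Omega_*(\tilde X\times_X\tilde X)\xrightarrow{p_{1*}-p_{2*}}\Omega_*(\tilde X)\xrightarrow{\ \pi_*\ }\Omega_*(X)\longrightarrow 0.
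\]
\end{theorem}

The proof in \cite{GK} lifts a cycle $Y\to X$ to $\tilde X$ by blowing up $Y\times\PP^1$ and taking the class of the fiber over $0$, a construction adapted from \cite[Chapter 6]{LM}. There are two hard steps. The first shows that the lifting is independent of the blowups, using the weak factorization theorem \cite{AKMW}. The second shows that it respects the double point relations of Levine and Pandharipande \cite{LP}, by a long computation with products of divisor classes.

We keep this lifting and replace both hard steps by one formula, which says that the lifting commutes with restriction to a smooth divisor. Applied to two fibers of $Y\times\PP^1$, the formula gives independence of the blowups. It is also all that one needs to check the original relations of Levine and Morel. Gonz\'alez and Karu prove such a formula for a related lifting in \cite[\S4.3]{GKproj}, and they turn to the Levine--Morel relations in \cite[\S5]{GKproj}. There, however, the formula comes after the two hard steps. Our point is that it can be proved first, in a few lines, and that it makes them unnecessary.

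The proof, given in Section~\ref{sec-proof}, uses no structure theorem about $\Omega_*$: no localization sequence, no degree formula and no Gysin maps. Section~\ref{sec-refined} is optional. It shows that the key proposition has a still shorter proof if one allows localization and refined pull-backs.

\section{An Overview of Algebraic Cobordism and Principalization}

Let $\Smk$ be the category of smooth quasiprojective schemes. Let $F(u,v)=u+_Fv$ be the universal formal group law over the Lazard ring $\LL$. Since $F(u,0)=u$, there is a power series $G$ with
\[
F(u,v)=u+G(u,v)\,v .
\]

\subsection{Cycles and Relations}\label{sec-def}

We recall the definition of $\Omega_*$ from \cite[\S2.4]{LM}; see also \cite[\S5]{GKproj}. The presentation used in \cite{GK} defines the same functor \cite{LP}.

A \emph{cycle} $[f:Y\to X,M_1,\dots,M_s]$ is the isomorphism class of a projective morphism from an irreducible $Y\in\Smk$, together with an unordered list of $s\geq0$ line bundles on $Y$. For reducible $Y$ one takes the sum over the components. Put $1_Y=[\id_Y]$. Projective push-forward is defined by composition. For a line bundle $L$ on $X$, the first Chern class operator $c(L)$ adds $f^*L$ to the list. We abbreviate $c(\cO(D))$ to $c(D)$.

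The $\LL$-module $\Omega_*(X)$ is generated by the cycles. Its relations are obtained, for each cycle $[f:Y\to X,M_1,\dots,M_s]$, by applying $f_*c(M_1)\cdots c(M_s)$ to the following identities.
\begin{itemize}
\item[(Dim)] $c(g^*L_1)\cdots c(g^*L_r)1_Y=0$, where $g:Y\to S$ is smooth, $S\in\Smk$, the $L_i$ are line bundles on $S$, and $r>\dim S$.
\item[(Sect)] $c(Z)1_Y=i_*1_Z$, where $i:Z\hookrightarrow Y$ is a smooth divisor, possibly empty.
\item[(FGL)] $c(L\otimes M)1_Y=F(c(L),c(M))1_Y$, where $L,M$ are line bundles on $Y$. The sum is finite by (Dim).
\end{itemize}

The following properties are immediate from the definition. The operators $c(L)$ on $\Omega_*(X)$ commute and satisfy the projection formula. Each class is killed by all sufficiently long products of them, so power series in these operators make sense. Finally, $c(\cO)=0$ and $c(L\otimes M)=F(c(L),c(M))$.

\subsection{Principalization}

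Let $D$ be an effective divisor on $W\in\Smk$ whose support $|D|$ has strict normal crossings (an s.n.c.\ divisor). A smooth closed subscheme has \emph{normal crossings with $D$} if, at each of its points, it and the components of $D$ through that point are cut out by subsets of one regular system of parameters. If we blow up such a subscheme contained in $|D|$, the result is in $\Smk$ and the pull-back of $D$ is s.n.c.

\begin{theorem}[Hironaka \cite{Hironaka}; see {\cite[Theorem 3.35]{Kollar}}]\label{thm-princ}
Let $J\subset\cO_W$ be a coherent ideal whose zero locus is contained in $|D|$. Then $J$ becomes invertible after a sequence of blowups whose centers are smooth, lie over the zero locus of $J$, and have normal crossings with the pull-back of $D$.
\end{theorem}

\section{Proof of the main theorem}\label{sec-proof}

For a scheme $T$ over $X$, let $\tilde T=T\times_X\tilde X$ and write $\pi$ also for the projection $\tilde T\to T$. Set
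\[
C(T)=\Coker\bigl(p_{1*}-p_{2*}:\Omega_*(\tilde T\times_T\tilde T)\to\Omega_*(\tilde T)\bigr).
\]
Then $\pi_*$ induces a map $\psi:C(T)\to\Omega_*(T)$, and we must show that $\psi$ is bijective for $T=X$. The modules $C(T)$ inherit push-forwards along projective $X$-morphisms, and operators $c(L)$ for line bundles $L$ on $T$. These commute with $\psi$ and have the properties listed at the end of \S\ref{sec-def}.

Call $T$ \emph{liftable} if $T\to X$ factors through $\tilde X$, that is, if $\tilde T\to T$ has a section $s$. In this case $\psi$ is bijective, with inverse induced by $s_*$. Indeed, $\pi_*s_*=\id$, and for $a\in\Omega_*(\tilde T)$ we have
\[
a-s_*\pi_*a=(p_{1*}-p_{2*})(\id,s\pi)_*a .
\]
For liftable $T\in\Smk$ put $\cl T=\psi^{-1}(1_T)\in C(T)$. We use the same symbol for push-forwards of this class. If $Z$ is a smooth divisor on $T$, then $Z$ is also liftable, and (Sect) gives
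\begin{equation}\label{eq-sect}
c(Z)\cl T=\cl Z .
\end{equation}

The theorem will follow once these classes are extended to schemes that are not liftable.

\begin{proposition}\label{prop-lift}
To each $Y\in\Smk$ with a projective morphism to $X$ one can assign a class $e_Y\in C(Y)$, compatibly with $X$-isomorphisms and disjoint unions, so that
\begin{enumerate}[(a)]
\item $\psi(e_Y)=1_Y$;
\item $c(Z)e_Y=i_*e_Z$ for every smooth divisor $i:Z\hookrightarrow Y$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We claim that
\[
d[f:Y\to X,M_1,\dots,M_s]=f_*c(M_1)\cdots c(M_s)e_Y
\]
defines an $\LL$-linear map $d:\Omega_*(X)\to C(X)$. For this we check the three identities with $e$ in place of $1$. The identity (Sect) is (b), and (FGL) holds for every element of $C(Y)$.

For (Dim), choose a very ample $N_i$ on $S$ with $L_i\otimes N_i$ very ample. Omitting $g^*$, we have
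\[
c(L_i)=c(L_i\otimes N_i)-G(c(L_i),c(N_i))\,c(N_i),
\]
so we may assume that all $L_i$ are very ample. Bertini's theorem gives a chain $S=S_0\supset S_1\supset\dots\supset S_r$, where $S_i$ is a smooth divisor on $S_{i-1}$ cut out by a section of $L_i$. Here $S_r=\emptyset$ because $r>\dim S$. Since $g$ is smooth, we can apply (b) along the chain $g^{-1}(S_i)$, and we get $c(L_1)\cdots c(L_r)e_Y=0$. Thus $d$ is well defined.

By (a), $\psi d=\id$. Conversely, $C(X)$ is generated by the classes $z$ of cycles $[h:Y\to\tilde X,M_1,\dots,M_s]$. Such a $Y$ is liftable, so (a) forces $e_Y=\cl Y$. This class is represented by the section $(\id,h):Y\to\tilde Y$, and therefore $d\psi(z)=z$.
\end{proof}

It remains to construct the classes $e_Y$. Fix $Y\in\Smk$, projective over $X$.

\subsection{Good Models}

A \emph{model} of $Y$ is a sequence of blowups $W\to\dots\to Y\times\PP^1$ in which each center is smooth, lies in the fiber over $0\in\PP^1$, and has normal crossings with that fiber. We denote the model by $W$, its fiber over $0$ by $E$, and its projection to $Y$ by $q$. A \emph{refinement} of $W$ is a model obtained by continuing the sequence. The model is \emph{good} if each irreducible component of $|E|$ is liftable. Then every variety mapping to $E$ is liftable, so refinements of good models are good.

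Let $Z\subset Y$ be a smooth divisor, possibly empty. A model is \emph{adapted} to $Z$ if each center has normal crossings with the pull-back of $Y\times\{0\}+Z\times\PP^1$. For an adapted model, let $W_Z\subset W$ be the strict transform of $Z\times\PP^1$. Then $E+W_Z$ is s.n.c., and the following hold.
\begin{itemize}
\item[(Res)] $W_Z$ is a model of $Z$, with fiber $E|_{W_Z}$ over $0$. Its centers are the intersections of the centers of $W$ with the strict transforms of $Z\times\PP^1$. It is good if $W$ is good.
\item[(Ext)] Every refinement of $W_Z$ has the form $W'_Z$ for an adapted refinement $W'$ of $W$, obtained by blowing up the same centers in the ambient scheme.
\end{itemize}
In both statements we use that the strict transform of a subscheme is its blowup along its intersection with the center. The normal crossing conditions follow by restricting local parameters to the divisor in (Res), and by lifting them and adding the equation of the divisor in (Ext).

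\begin{lemma}\label{lem-good}
Every model adapted to $Z$ has a good refinement adapted to $Z$.
\end{lemma}

\begin{proof}
We first attach to each closed subset $S\subset Y$ a finite set $\cI_S$ of coherent ideals of $\cO_Y$ with the following property: a variety $T$ over $Y$ with image in $S$ is liftable whenever $I\cO_T$ is locally principal for all $I\in\cI_S$.

We use Noetherian induction. Taking unions over components, we may assume that $S$ is a variety. The envelope property, applied to the image of $S$ in $X$, gives a rational section of $\tilde S\to S$. Its closure $S'\subset\tilde S$ is projective and birational over the quasiprojective variety $S$. Hence $S'$ is the blowup of a nonzero ideal $I\cO_S$, for some $I\subset\cO_Y$ \cite[Theorem II.7.17]{Hartshorne}. Let $S_0\subsetneq S$ be the zero locus of $I\cO_S$, and put $\cI_S=\{I\}\cup\cI_{S_0}$. If $I\cO_T$ is locally principal, it is either invertible or zero. In the first case $T\to S$ factors through $S'$. In the second case $T$ maps to $S_0$ and induction applies.

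Now apply Theorem~\ref{thm-princ}, with $D=E+W_Z$, successively to the ideals
\[
I\cO_W+\cO_W(-E),\qquad I\in\cI_Y .
\]
The result is an adapted refinement on which all of them are invertible. On a reduced component $T$ of its fiber over $0$ they generate the ideals $I\cO_T$. These are therefore locally principal, and $T$ is liftable.
\end{proof}

\subsection{The Class of a Good Model}

We use the divisor classes of \cite[\S3.1]{LM}, taken with values in $C(W)$. As observed by Vishik \cite{Vishik}, such classes do not depend on how the defining power series is split into pieces. This allows the following brief construction.

Let $W$ be a good model, let $E_1,\dots,E_m$ be the components of $|E|$, and let $c_i=c(E_i)$ act on $C(W)$. For $i\neq j$, equation \eqref{eq-sect} gives
\[
c_j\cl{E_i}=\cl{E_i\cap E_j}=c_i\cl{E_j}.
\]
So if a nonconstant monomial in $u_1,\dots,u_m$ is written as $\mu(u)\,u_i$, the class $\mu(c_1,\dots,c_m)\cl{E_i}$ is independent of the choice of $i$. It vanishes for monomials of large degree. Extending $\LL$-linearly, we get a map $\lambda$ from power series without constant term to $C(W)$, such that
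\[
\lambda(u_i)=\cl{E_i},\qquad \lambda(PQ)=P(c_1,\dots,c_m)\,\lambda(Q)\quad\text{if }Q(0)=0 .
\]
For $D=\sum n_iE_i$ with $n_i\geq0$, define
\[
F_D=[n_1]_Fu_1+_F\dots+_F[n_m]_Fu_m,\qquad \cl D=\lambda(F_D),
\]
where $[n]_Fu$ is the formal sum of $n$ copies of $u$. If $D$ is smooth, this agrees with our earlier notation: the components of $D$ are then disjoint, so $\lambda$ kills the mixed monomials of $F_D$.

We have $F_D(c_1,\dots,c_m)=c(D)$ and $F_{D+D'}=F_D+G(F_D,F_{D'})F_{D'}$. Hence
\begin{align}
\psi\cl D&=c(D)1_W,\label{eq-psi}\\
\cl{D+D'}&=\cl D+G(c(D),c(D'))\cl{D'},\label{eq-add}\\
c(D)\cl E&=\lambda(F_DF_E)=c(E)\cl D=0.\label{eq-vert}
\end{align}
Here \eqref{eq-psi} uses $\psi\cl{E_i}=c_i1_W$. The last equality in \eqref{eq-vert} holds because $\cO(E)$ is pulled back from $\PP^1$, and so is trivial on every $E_i$.

Define the class of the model by
\[
e(W)=q_*\cl E\in C(Y).
\]

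\begin{lemma}\label{lem-key}
Let $W$ be a good model of $Y$. Then $\psi(e(W))=1_Y$. If $W$ is adapted to a smooth divisor $i:Z\hookrightarrow Y$, then
\[
c(Z)\,e(W)=i_*e(W_Z).
\]
\end{lemma}

\begin{proof}
The divisor $E$ is linearly equivalent to the fiber over $\infty$, which $q$ maps isomorphically to $Y$. The first claim thus follows from \eqref{eq-psi} and (Sect).

Let $\iota:H=W_Z\hookrightarrow W$. For every effective divisor $D$ supported on $E$ we have
\[
c(H)\cl D=\iota_*\cl{D|_H}.
\]
Indeed, for $D=E_j$ both sides equal $\cl{E_j\cap H}$, by \eqref{eq-sect}. The general case follows by induction, using \eqref{eq-add} on $W$ and on $H$ and the projection formula.

Now $q^*Z=H+D$ with $D$ effective and supported on $E$. By \eqref{eq-vert},
\[
c(q^*Z)\cl E=c(H)\cl E+G(c(H),c(D))\,c(D)\cl E=\iota_*\cl{E|_H}.
\]
Applying $q_*$ gives the second claim.
\end{proof}

\subsection{Completion of the Proof of Proposition~\ref{prop-lift}}

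By Lemma~\ref{lem-good}, $Y$ has a good model adapted to any given smooth divisor. By Lemma~\ref{lem-key}, we may then take $e_Y=e(W)$, provided that this class is the same for all good models $W$. Compatibility with isomorphisms and disjoint unions is then clear from the construction.

Let $B$ be a second copy of $\PP^1$, and let $Z=Y\times\{0,\infty\}\subset Y\times B$. A good model $V$ of $Y\times B$ adapted to $Z$ is adapted to both $Y\times\{0\}$ and $Y\times\{\infty\}$. By (Res) it restricts to two good models $V_0$ and $V_\infty$ of $Y$. The two divisors are linearly equivalent, so Lemma~\ref{lem-key}, followed by push-forward to $Y$, gives
\begin{equation}\label{eq-ends}
e(V_0)=e(V_\infty).
\end{equation}

Suppose first that $W'$ is a refinement of a good model $W$. The product $W\times B$ is a good model of $Y\times B$ adapted to $Z$, and it restricts to $W\sqcup W$. By (Ext) it has an adapted refinement $V$ with $V_0=W$ and $V_\infty=W'$. Since $V$ refines a good model, it is good, and \eqref{eq-ends} gives $e(W)=e(W')$.

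Now let $W$ and $W'$ be any two good models. By (Ext), applied to the model of $Y\times B$ with no blowups, some adapted model of $Y\times B$ restricts to $W\sqcup W'$. By Lemma~\ref{lem-good} it has a good adapted refinement $V$. Then $V_0$ refines $W$ and $V_\infty$ refines $W'$, so
\[
e(W)=e(V_0)=e(V_\infty)=e(W').
\]
This proves Proposition~\ref{prop-lift}, and with it Theorem~\ref{thm-main}.\qed

\section{A Shortcut by Refined Pull-backs}\label{sec-refined}

We give a second proof of Proposition~\ref{prop-lift}, which uses no models. It quotes two theorems of Levine and Morel.
\begin{enumerate}
\item For $Z\subset T$ closed, the sequence $\Omega_*(Z)\to\Omega_*(T)\to\Omega_*(T\smallsetminus Z)\to0$ is exact \cite[Theorem 3.2.7]{LM}.
\item Smooth pull-backs extend to functorial pull-backs along l.c.i.\ morphisms. For a regular embedding $\delta:Y\to P$ and any $T\to P$, there is a map $\delta^!:\Omega_*(T)\to\Omega_*(T\times_PY)$. It commutes with projective push-forward over $P$, and it equals the pull-back along $T\times_PY\to T$ when $T$ and $Y$ are Tor-independent over $P$ \cite[\S6.5 and Theorem 6.6.6]{LM}.
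\end{enumerate}
The construction of $\delta^!$ rests on the moving lemma that served as the pattern for \cite{GK}. This is why Section~\ref{sec-proof} avoids it.

It suffices to show that $\psi:C(Y)\to\Omega_*(Y)$ is bijective for irreducible $Y\in\Smk$ over $X$, since then $e_Y=\psi^{-1}(1_Y)$ satisfies (a) and (b).

The map $\pi_*:\Omega_*(\tilde T)\to\Omega_*(T)$ is surjective for every $T$ over $X$. To see this, we may assume that $T$ is reduced and nonempty. Some nonempty open $U\subset T$ is then liftable, so $\Omega_*(\tilde T)\to\Omega_*(\tilde U)\to\Omega_*(U)$ is onto by (1). We conclude by (1) and Noetherian induction.

Choose $e\in\Omega_*(\tilde Y)$ with $\pi_*e=1_Y$. We imitate the usual contraction of the \v Cech complex of a split cover, with $e$ in place of a section. Let $\delta$ be the diagonal of $Y$. For schemes $T,T'$ over $Y$ and classes $a\in\Omega_*(T)$, $b\in\Omega_*(T')$, put
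\[
a\cdot b=\delta^!(a\times b)\in\Omega_*(T\times_YT').
\]
By (2), this product commutes with projective push-forward in each variable. Also $a\cdot1_Y=a$, because $a\cdot1_Y$ is the pull-back of $a$ along the projection $T\times Y\to T$ and then along the graph $T\to T\times Y$. So if $a\in\Omega_*(\tilde Y)$ and $\pi_*a=0$, then
\[
(p_{1*}-p_{2*})(a\cdot e)=a\cdot\pi_*e-\pi_*a\cdot e=a .
\]
Hence $\psi$ is injective.\qed

\end{document}
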